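\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calm}{\mathcal M}
\newcommand{\calg}{\mathcal G}
\newcommand{\calk}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}
\title[An exact gap condition for invariant manifolds]{An exact gap condition for $C^1$ invariant and inertial manifolds of non-autonomous dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

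\begin{abstract}
We find a necessary and sufficient condition on the exponents of a splitting and on the Lipschitz bounds of a nonlinearity, all of which may depend on time, for every semilinear equation with these data to have a Lipschitz invariant manifold. The condition concerns one scalar equation of Riccati type. Under it we obtain the best possible Lipschitz, growth and attraction estimates, and the manifold is $C^1$ if the nonlinearity is. For constant data, an integral test decides whether equality is allowed in the known gap condition. It is allowed for every $p$-norm with $p<\infty$, but not for the maximum norm.
\end{abstract}
\maketitle

\section{Introduction}
This article deals with the semilinear equation
\begin{equation}\label{e:EQ}
u_t=A(t)u+f(t,u)
\end{equation}
in a Banach space $X$. Its linear part has an exponential splitting with projections $Q(t)$, bound $M$ and exponents $\gamma>\rho$. The two components of $f(t,\cdot)$ vanish at zero and have Lipschitz bounds $L_1$, $L_2$ with respect to a norm on $X$ assembled from a norm $\Gamma$ on $\R^2$. We look for an \textit{invariant manifold}, that is, an invariant family of uniformly Lipschitz graphs over the spaces $Q(t)X$. An exponentially attracting one is called \textit{inertial}, after Foias, Sell and Temam \cite{FST}; see \cite{Zelik} for a survey.

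Such manifolds are constructed under a \textit{gap condition}. For self-adjoint problems in Hilbert spaces its sharp form is due to Miklav\v{c}i\v{c} \cite{Mi} and Romanov \cite{Ro}. In Banach spaces, with $\Gamma$ the maximum norm, the corresponding condition is $\gamma-\rho>L_1+L_2$; see Casta\~neda and Rosa \cite{CR}, Latushkin and Layton \cite{LL}, Koksch and Siegmund \cite{KS1,KS2}, and Chen \cite{Chen}. The work closest to the present one is that of Czaja, Kalita and Oliveira-Sousa \cite{CKO}, which refines \cite{CLMO}. For constant data, their Theorem~3.1 gives an invariant manifold if
\begin{equation}\label{e:OLD}
\Gamma\left(\frac{L_1}{\sigma-\rho},\frac{L_2}{\gamma-\sigma}\right)<1\quad\text{for some }\sigma\in(\rho,\gamma).
\end{equation}
It also gives a Lipschitz constant $\kappa_\Sigma$ and the attraction exponent
\begin{equation}\label{e:OLDOMEGA}
\omega=\gamma-\frac{(\gamma-\rho)L_2\Gamma(0,1)}{\gamma-\rho-L_1\Gamma(1,\kappa_\Sigma)}.
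\end{equation}
Time dependent Lipschitz bounds have been treated under sufficient smallness conditions of integral type, for instance in \cite{BS,HH}.

Here we replace \eqref{e:OLD} by a condition which is both \emph{necessary and sufficient} for all equations with given, time dependent, data to have an invariant manifold (Theorem~\ref{thm:MAIN}). The accompanying estimates are attained by a planar system. This has the following explicit consequences.
\begin{itemize}
\item If $\Gamma$ is a $p$-norm, $1\leq p<\infty$, the condition says precisely that the equation
$$k'=(L_2(t)+L_1(t)k)\Gamma(1,k)-(\gamma(t)-\rho(t))k$$
has a positive solution on $\R$ (Proposition~\ref{prop:SMOOTH}).
\item For constant data, ``$<$'' can be replaced by ``$\leq$'' in \eqref{e:OLD} if and only if a certain integral diverges. This is so for all $p$-norms with $p<\infty$ and is not so for $p=\infty$. The exact attraction exponent exceeds \eqref{e:OLDOMEGA} for $1<p\leq\infty$ (Section~\ref{sub:CONST}).
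\item If $\delta=\gamma-\rho$ is constant and $f(t,\cdot)$ is $\ell(t)$-Lipschitz in the original norm of $X$, then the exact condition is
\begin{equation}\label{e:HARDY}
\delta M\int_\R\ell\,\psi^2\,dt\leq\int_\R\Big((\psi')^2+\frac{\delta^2}{4}\psi^2\Big)dt\quad\text{for all }\psi\in C_c^1(\R)
\end{equation}
(Theorem~\ref{thm:HARDY}). It allows $4M\ell(t)/\delta$ to be arbitrarily large on recurring time intervals, whereas \eqref{e:OLD} leads to $4M\sup\ell<\delta$.
\end{itemize}
Necessity always refers to the whole class of equations with the given data. A particular equation, or a subclass with more structure such as the one in \cite{Mi,Ro}, may need less. As in \cite{CKO}, the nonlinearity maps $X$ into $X$.

Several tools are borrowed. The adapted norms and the form of the Lipschitz hypothesis come from \cite{CKO}. Passing to the limit in boundary value problems on finite intervals is a version of Hadamard's method, cf.\ \cite{MPS,Zelik}, and two-dimensional comparison problems were used in \cite{Ko,KS1,KS2}. Tracking by means of cones is classical \cite{Rob,Ro,KS1}. Recessive solutions come from oscillation theory \cite{Ha,DD}, and Proposition~\ref{prop:SMOOTH} uses the bounded distortion argument of Schwartz \cite{Sch}. What is new, as far as we know, is that recessiveness can replace the uniform contraction of these constructions, and that it is also necessary.

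Section~\ref{sec:2} fixes the setting, states the gap condition and proves a comparison lemma. The main theorem is stated and proved in Section~\ref{sec:3}. Section~\ref{sec:4} makes the condition explicit, and Section~\ref{sec:5} establishes $C^1$ regularity.

\section{Setting and assumptions}\label{sec:2}

\subsection{Exponential splitting and adapted norms.}
Inequalities between vectors of $\R^2$ are understood componentwise.

\begin{defn}
The \emph{data} consist of bounded continuous functions $\rho,\gamma,L_1,L_2\colon\R\to\R$ such that $\gamma-\rho$, $L_1$ and $L_2$ have positive infima, and of a norm $\Gamma$ on $\R^2$ which is non-decreasing in each variable on $[0,\infty)^2$.
\end{defn}

Only the values of $\Gamma$ on $[0,\infty)^2$ matter, so we assume that $\Gamma(x,y)=\Gamma(|x|,|y|)$. Put
$$E_\rho(t,s)=\exp\Big(-\int_s^t\rho\Big),\qquad E_\gamma(t,s)=\exp\Big(-\int_s^t\gamma\Big).$$
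Let $\{L(t,s)\colon t\geq s\}\subset\mathcal L(X)$ be the strongly continuous linear evolution process associated with $A(t)$. We assume that it has an \emph{exponential splitting}. This means that there are projections $Q(t)$ with $Q(t)L(t,s)=L(t,s)Q(s)$, that $L(t,s)$ maps $N(s)=Q(s)X$ isomorphically onto $N(t)$, with inverse denoted by $L(s,t)$, and that for some $M\geq1$
$$\|L(s,t)Q(t)\|\leq ME_\rho(s,t),\qquad\|L(t,s)(I-Q(s))\|\leq ME_\gamma(t,s)\quad\text{for }t\geq s.$$
The operators $L(r,\xi)Q(\xi)=L(r,s)L(s,t)Q(t)L(t,\xi)$, and in particular $Q(r)$, are strongly continuous in $r,\xi\in[s,t]$. On $N(s)$ and on $S(s)=(I-Q(s))X$ we use the norms
$$|x|_{N(s)}=\sup_{r\leq s}\frac{\|L(r,s)x\|}{E_\rho(r,s)},\qquad|x|_{S(s)}=\sup_{r\geq s}\frac{\|L(r,s)x\|}{E_\gamma(r,s)}.$$
Directly from these formulas,
\begin{equation}\label{e:RENORM}
|L(r,s)x|_{N(r)}\leq E_\rho(r,s)|x|_{N(s)}\ \ (r\leq s),\qquad|L(r,s)x|_{S(r)}\leq E_\gamma(r,s)|x|_{S(s)}\ \ (r\geq s).
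\end{equation}
For $x\in X$ we write
$$[x]_t=\big(|Q(t)x|_{N(t)},\,|(I-Q(t))x|_{S(t)}\big)\in[0,\infty)^2.$$
Each component is at most $M\|x\|$ and their sum is at least $\|x\|$. For an $X$-valued function $z$, the symbol $[z]$ stands for $t\mapsto[z(t)]_t$.

\subsection{Nonlinear process and invariant manifolds.}
Let $f\colon\R\times X\to X$ be strongly measurable in $t$, and let
\begin{equation}\label{e:LIP}
f(t,0)=0,\qquad[f(t,x)-f(t,y)]_t\leq\Gamma([x-y]_t)\,(L_1(t),L_2(t))
\end{equation}
for all $t,x,y$. For constant data and continuous $f$ these are the hypotheses of \cite{CKO}. A \emph{solution} on an interval is a continuous function $z$ such that
$$z(t)=L(t,s)z(s)+\int_s^tL(t,\xi)f(\xi,z(\xi))\,d\xi$$
for all $t\geq s$ in this interval. It is \emph{global} if the interval is $\R$. Since $f$ is uniformly Lipschitz, solutions define an evolution process $T(t,s)$. We call $(X,L,Q,f)$ a \emph{problem with the given data}.

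\begin{defn}
An \emph{invariant manifold} is a family $\calm(t)=\{\eta+\Sigma(t,\eta)\colon\eta\in N(t)\}$, $t\in\R$, such that $T(t,s)\calm(s)=\calm(t)$ for $t\geq s$, where the maps $\Sigma(t,\cdot)\colon N(t)\to S(t)$ vanish at zero and have a common Lipschitz constant. It is \emph{inertial} if there are $C,\nu>0$ such that $\dist(T(t,s)x,\calm(t))\leq Ce^{-\nu(t-s)}\|x\|$ for $t\geq s$ and $x\in X$.
\end{defn}

Choosing successive preimages, we see that each point of an invariant manifold lies on a global solution contained in the manifold.

\subsection{The planar model and the gap condition.}
The system
\begin{equation}\label{e:MODEL}
U'=-\rho U-L_1\Gamma(U,V),\qquad V'=-\gamma V+L_2\Gamma(U,V)
\end{equation}
is itself a problem with the given data. Here $X=\R^2$ with the maximum norm, $L=\operatorname{diag}(E_\rho,E_\gamma)$, and $Q$ projects onto the first axis. Nonnegative multiples of solutions of \eqref{e:MODEL} are solutions. As long as $U>0$ and $V\geq0$, the slope $k=V/U$ satisfies
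\begin{equation}\label{e:RIC}
k'=F(t,k):=(L_2(t)+L_1(t)k)\Gamma(1,k)-(\gamma(t)-\rho(t))k.
\end{equation}
Conversely, a nonnegative solution $k$ of \eqref{e:RIC} is the slope of the solution $(U,kU)$ of \eqref{e:MODEL}, where $U>0$ solves $U'=-(\rho+L_1\Gamma(1,k))U$. Let $k_s$ be the forward solution of \eqref{e:RIC} with $k_s(s)=0$. It is positive for $t>s$, because $F(t,0)>0$.

\begin{lem}\label{lem:RIC}
There are $0<a<b$ such that each nonnegative solution of \eqref{e:RIC} on a half-line $(-\infty,\tau)$ takes values in $[a,b]$ on $(-\infty,\tau-1]$. Equation \eqref{e:RIC} has a positive solution on $\R$ if and only if no $k_s$ blows up. In this case $\kappa=\lim_{s\to-\infty}k_s$ is such a solution, and $k\geq\kappa$ for each nonnegative solution $k$ on a half-line $(-\infty,\tau]$.
\end{lem}

\begin{proof}
Since $\Gamma(1,k)\geq\max\{\Gamma(1,0),k\Gamma(0,1)\}$, there are $c>0$ and $0<a<b$ with $bc\geq1$ such that $F\geq c$ for $k\in[0,a]$ and $F\geq ck^2$ for $k\geq b$. Thus a solution with a value below $a$ cannot stay nonnegative in the whole past, and one with a value above $b$ blows up in time less than $1$.

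A nonnegative solution defined at time $s$ dominates $k_s$ from then on. This gives the ``only if'' part and the last assertion. If no $k_s$ blows up, then $k_s(t)\leq b$ and $k_s(t)$ increases as $s\to-\infty$. By the integral form of \eqref{e:RIC}, the limit is a solution on $\R$.
\end{proof}

Whenever $\kappa$ exists, $W=(U,V)$ will denote the solution of \eqref{e:MODEL} with slope $\kappa$ and $U(0)=1$. Let $W^\tau=(U^\tau,V^\tau)$ be the solution with $W^\tau(\tau)=(0,1)$, and set
\begin{equation}\label{e:D}
D(\tau,s)=V^\tau(s)-\kappa(s)U^\tau(s)\quad\text{for }s\leq\tau.
\end{equation}
For $s<\tau$ we have $U^\tau(s)=\int_s^\tau E_\rho(s,\xi)L_1\Gamma(W^\tau)\,d\xi>0$. Also $D(\tau,s)>0$, since $D(\tau,\tau)=1$ and a zero of $D(\tau,\cdot)$ would make $W^\tau$ a positive multiple of $W$. Hence $k^\tau=V^\tau/U^\tau$ solves \eqref{e:RIC} on $(-\infty,\tau)$, and $k^\tau>\kappa$.

\begin{defn}\label{def:GAP}
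The data satisfy the \emph{exact gap condition} if
\begin{itemize}
\item[(G1)] equation \eqref{e:RIC} has a positive solution on $\R$;
\item[(G2)] $W$ is recessive at $-\infty$, that is, $\lim_{s\to-\infty}V(s)/V^\tau(s)=0$ for each $\tau\in\R$.
\end{itemize}
\end{defn}

\begin{lem}\label{lem:G2}
Assume \textup{(G1)} and fix $\tau$. The quotient $V/V^\tau$ is non-decreasing on $(-\infty,\tau]$. It tends to zero at $-\infty$ if and only if $\int_{-\infty}^{\tau-1}(k^\tau-\kappa)\,ds=\infty$.
\end{lem}

\begin{proof}
Let $\alpha=\Gamma(1,k^\tau)-\Gamma(1,\kappa)\geq0$ and $\beta=\Gamma(1/\kappa,1)-\Gamma(1/k^\tau,1)\geq0$. Then
$$\Big(\log\frac U{U^\tau}\Big)'=L_1\alpha,\qquad\Big(\log\frac V{V^\tau}\Big)'=L_2\beta,\qquad\alpha+\kappa\beta=(k^\tau-\kappa)\,\Gamma(1/k^\tau,1).$$
On $(-\infty,\tau-1]$ both slopes lie in $[a,b]$. Thus, up to positive multiplicative constants, $L_1\alpha+L_2\beta$ is comparable there with $k^\tau-\kappa$, and $UV/(U^\tau V^\tau)$ with $(V/V^\tau)^2$. The claim follows by adding the first two identities and integrating.
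\end{proof}

\begin{prop}\label{prop:SMOOTH}
If $k\mapsto\Gamma(1,k)$ has a locally Lipschitz derivative on $(0,\infty)$, then \textup{(G1)} implies \textup{(G2)}. This applies to all $p$-norms with $1\leq p<\infty$.
\end{prop}

\begin{proof}
Otherwise $d=k^\tau-\kappa$ is integrable on $(-\infty,s_0]$, where $s_0=\tau-1$, for some $\tau$. Let $C$ be a Lipschitz constant of $\partial_kF(t,\cdot)$ on $[a/2,b]$ valid for all $t$. Put $\theta=a/(2b)$ and choose $\eps>0$ with $\eps\exp(2C\int_{-\infty}^{s_0}d)<\theta$. Let $k$ solve \eqref{e:RIC} backwards from $k(s_0)=\kappa(s_0)-\eps d(s_0)$, and let $w=\kappa-k>0$.

On any interval $[s,s_0]$ on which $w\leq\theta d$ we have $k\geq a/2$, and the mean value theorem gives
$$\Big|\Big(\log\frac wd\Big)'\Big|=\Big|\frac{F(t,\kappa)-F(t,k)}{w}-\frac{F(t,k^\tau)-F(t,\kappa)}{d}\Big|\leq C(w+d)\leq2Cd.$$
Hence $w<\theta d$ on this interval. By continuation, $k$ exists on $(-\infty,s_0]$ and satisfies $a/2\leq k<\kappa$. This contradicts Lemma~\ref{lem:RIC}.
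\end{proof}

\subsection{Comparison lemma.}
On a bounded interval, (G1) alone makes the Lyapunov--Perron operator a contraction.

\begin{lem}\label{lem:COMP}
Assume \textup{(G1)} and let $s<t$.
\begin{itemize}
\item[(i)] For $\eta\in N(t)$ and $\zeta\in S(s)$ there is a unique solution $z$ on $[s,t]$ with $Q(t)z(t)=\eta$ and $(I-Q(s))z(s)=\zeta$.
\item[(ii)] Let $z$ be a solution on $[s,t]$, let $\tilde z$ be a solution with $f$ replaced by $f+g$, where $g\in L^1(s,t;X)$, and let $(u,v)=[z-\tilde z]$. If $Y=(Y_1,Y_2)\geq0$ solves \eqref{e:MODEL} on $[s,t]$, $u(t)\leq Y_1(t)$ and $v(s)\leq Y_2(s)$, then
$$[z-\tilde z]\leq Y+C_{s,t}\|g\|_{L^1}W\quad\text{on }[s,t],$$
where $C_{s,t}$ depends only on $s$, $t$, $M$ and the data.
\end{itemize}
\end{lem}

\begin{proof}
For $X$-valued $h$, scalar $y$ and $r\in[s,t]$ define
\begin{align*}
(\calg h)(r)&=-\int_r^tL(r,\xi)Q(\xi)h(\xi)\,d\xi+\int_s^rL(r,\xi)(I-Q(\xi))h(\xi)\,d\xi,\\
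(\calk y)(r)&=\Big(\int_r^tE_\rho(r,\xi)L_1(\xi)y(\xi)\,d\xi,\ \int_s^rE_\gamma(r,\xi)L_2(\xi)y(\xi)\,d\xi\Big).
\end{align*}
By \eqref{e:RENORM}, if $y$ is continuous and $[h]\leq y\,(L_1,L_2)$, then $[\calg h]\leq\calk y$. Projecting the variation of constants formula and inverting $L$ on $N$, we see that $z$ is as in (i) if and only if
\begin{equation}\label{e:BVP}
z=L(\cdot,t)\eta+L(\cdot,s)\zeta+\calg f(\cdot,z).
\end{equation}
For the planar model this reads
\begin{equation}\label{e:BVPY}
Y=\big(E_\rho(\cdot,t)Y_1(t),\,E_\gamma(\cdot,s)Y_2(s)\big)+\calk\Gamma(Y).
\end{equation}
For $Y=W$, the first term on the right is positive on the compact interval $[s,t]$. Therefore $\calk\Gamma(W)\leq\vartheta W$ for some $\vartheta<1$. By \eqref{e:LIP}, the right-hand side of \eqref{e:BVP} is then a $\vartheta$-contraction on $C([s,t];X)$ in the equivalent norm $\min\{\lambda\geq0\colon[z]\leq\lambda W\}$. This proves (i).

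For (ii), take $C_0$, depending only on $s,t,M$ and the data, with $[\calg g]\leq C_0\|g\|_{L^1}W$. Let $\lambda\geq0$ be the least number such that $[z-\tilde z]\leq Y+\lambda W$ on $[s,t]$. Then $\Gamma([z-\tilde z])\leq\Gamma(Y)+\lambda\Gamma(W)$. Subtracting the equations \eqref{e:BVP} for $z$ and $\tilde z$ and using \eqref{e:BVPY}, we get
$$[z-\tilde z]\leq Y+(\vartheta\lambda+C_0\|g\|_{L^1})W.$$
Thus $\lambda\leq C_0\|g\|_{L^1}/(1-\vartheta)$.
\end{proof}

\section{Existence and non-existence of Lipschitz invariant manifolds}\label{sec:3}

\subsection{Main result.}
Under (G1), call a global solution $z$ \emph{slow} if $\sup_{s\leq0}\|z(s)\|/U(s)<\infty$. The rest of this section proves the following theorem.

\begin{thm}\label{thm:MAIN}
For any data the following statements are equivalent:
\begin{itemize}
\item[(a)] the exact gap condition holds;
\item[(b)] every problem with these data has an invariant manifold;
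\item[(c)] every problem with these data, with continuous $f$ and with $X=\R^2$ or $X=c_0\times c_0$, has an invariant manifold.
\end{itemize}
If they hold, then for every problem with these data
\begin{equation}\label{e:M}
\calm(t)=\{z(t)\colon z\text{ is a slow solution}\}
\end{equation}
is an invariant manifold with the following properties.
\begin{enumerate}
\item[(I)] We have $|\Sigma(t,\eta)-\Sigma(t,\tilde\eta)|_{S(t)}\leq\kappa(t)|\eta-\tilde\eta|_{N(t)}$ for $t\in\R$ and $\eta,\tilde\eta\in N(t)$. No other invariant manifold satisfies this bound.
\item[(II)] Any two global solutions $z,\tilde z$ in the manifold satisfy
$$[z(s)-\tilde z(s)]_s\leq\frac{|Q(\tau)(z(\tau)-\tilde z(\tau))|_{N(\tau)}}{U(\tau)}\,W(s)\quad\text{for }s\leq\tau.$$
\item[(III)] For a solution $z$ on $[\tau,\infty)$ let $\chi(t)=|(I-Q(t))z(t)-\Sigma(t,Q(t)z(t))|_{S(t)}$. Then
\begin{equation}\label{e:ATTR}
\chi(t)\leq\frac{\chi(\tau)}{D(t,\tau)}\quad\text{for }t\geq\tau.
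\end{equation}
The manifold is inertial if $D(t,\tau)\geq ce^{\nu(t-\tau)}$ for some $c,\nu>0$ and all $t\geq\tau$. This is always the case when $\inf\rho>0$.
\item[(IV)] Suppose that \eqref{e:MODEL} has a positive global solution $\hat W=(\hat U,\hat V)$ with $\hat V>\kappa\hat U$ and $\hat U(t)/U(t)\to0$ as $t\to+\infty$. Then for $z$ as in \textup{(III)} there is a global solution $\tilde z$ in the manifold with
$$[z(t)-\tilde z(t)]_t\leq\frac{\chi(\tau)}{\hat V(\tau)-\kappa(\tau)\hat U(\tau)}\,\hat W(t)\quad\text{for }t\geq\tau.$$
\end{enumerate}
For every choice of the times involved, each of the estimates in \textup{(I)--(IV)} is attained, with nonzero sides, in the planar model.
\end{thm}

\subsection{Construction of the manifold.}
In this subsection and the next we assume (G1) and (G2).

\begin{lem}\label{lem:SLOW}
For $\tau\in\R$ and $\eta\in N(\tau)$ there is exactly one slow solution $z_{\tau,\eta}$ with $Q(\tau)z_{\tau,\eta}(\tau)=\eta$. Moreover, $z_{\tau,0}=0$ and
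\begin{equation}\label{e:SLOW}
[z_{\tau,\eta}-z_{\tau,\tilde\eta}]\leq\frac{|\eta-\tilde\eta|_{N(\tau)}}{U(\tau)}\,W\quad\text{on }(-\infty,\tau].
\end{equation}
\end{lem}

\begin{proof}
Let $z,\tilde z$ be solutions on $[s,\tau]$ with $Q(\tau)z(\tau)=Q(\tau)\tilde z(\tau)$. Lemma~\ref{lem:COMP}(ii), with $Y$ a multiple of $W^\tau$, gives
\begin{equation}\label{e:SQUEEZE}
[z-\tilde z]\leq\frac{|(I-Q(s))(z(s)-\tilde z(s))|_{S(s)}}{V^\tau(s)}\,W^\tau\quad\text{on }[s,\tau].
\end{equation}
If both solutions are slow, the numerator is $O(V(s))$ as $s\to-\infty$, since $V\geq aU$. So (G2) yields uniqueness.

For $s<\tau$ let $z^s_\eta$ be the solution on $[s,\tau]$ given by Lemma~\ref{lem:COMP}(i) with $\zeta=0$. Then $z_0^s=0$, and comparison with a multiple of $W$ gives
\begin{equation}\label{e:APPROX}
[z^s_\eta-z^s_{\tilde\eta}]\leq\frac{|\eta-\tilde\eta|_{N(\tau)}}{U(\tau)}\,W\quad\text{on }[s,\tau].
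\end{equation}
Let $s'<s$. Inserting in \eqref{e:SQUEEZE} the bound \eqref{e:APPROX} for $z_\eta^{s'}-z_0^{s'}$, we obtain
$$[z^s_\eta-z^{s'}_\eta]\leq\frac{|\eta|_{N(\tau)}}{U(\tau)}\,\frac{V(s)}{V^\tau(s)}\,W^\tau\quad\text{on }[s,\tau].$$
By (G2), $z^s_\eta$ converges locally uniformly on $(-\infty,\tau]$ as $s\to-\infty$. The limit is a solution, and we continue it forward by the process. Finally, \eqref{e:APPROX} gives \eqref{e:SLOW}, which for $\tilde\eta=0$ shows that the limit is slow.
\end{proof}

Thus \eqref{e:M} is the graph of
$$\Sigma(\tau,\eta)=(I-Q(\tau))z_{\tau,\eta}(\tau).$$
It is invariant by its definition, and \eqref{e:SLOW} at time $\tau$ gives the Lipschitz constant $\kappa(\tau)\leq b$.

\begin{lem}\label{lem:CONE}
If $z$ is a global solution and $(u,v)=[z]$ satisfies $v\leq\kappa u$ on $\R$, then $z$ is slow.
\end{lem}

\begin{proof}
Fix $s<0$ and let $\lambda=\sup_{[s,0]}u/U$, so that $[z]\leq\lambda W$ on $[s,0]$. Recall that $U(0)=1$. The first components of \eqref{e:BVP} and \eqref{e:BVPY} give
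$$u(r)\leq\lambda U(r)-E_\rho(r,0)(\lambda-u(0))\quad\text{for }r\in[s,0].$$
If $\lambda>u(0)$, this contradicts the definition of $\lambda$. Hence $[z]\leq u(0)W$ on $(-\infty,0]$.
\end{proof}

\subsection{Distance to the manifold and tracking.}
Let $z$ and $\chi$ be as in (III). For $t>\tau$ let $\tilde z_t$ be the slow solution with $Q(t)\tilde z_t(t)=Q(t)z(t)$.

\begin{lem}\label{lem:DIST}
If $Y\geq0$ solves \eqref{e:MODEL} on $[\tau,t]$ and $Y_2(\tau)>\kappa(\tau)Y_1(\tau)$, then
$$[z-\tilde z_t]\leq\frac{\chi(\tau)}{Y_2(\tau)-\kappa(\tau)Y_1(\tau)}\,Y\quad\text{on }[\tau,t].$$
\end{lem}

\begin{proof}
Let $(u,v)=[z-\tilde z_t]$ and $\lambda=v(\tau)/Y_2(\tau)$. Since $u(t)=0$, Lemma~\ref{lem:COMP}(ii) gives $(u,v)\leq\lambda Y$. As $\tilde z_t(\tau)\in\calm(\tau)$,
$$\lambda Y_2(\tau)=v(\tau)\leq\chi(\tau)+\kappa(\tau)u(\tau)\leq\chi(\tau)+\lambda\kappa(\tau)Y_1(\tau),$$
which is the required bound for $\lambda$.
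\end{proof}

\begin{lem}\label{lem:OMEGA}
Let $\omega=\gamma-(L_2+L_1\kappa)\Gamma(0,1)$. There is $c>0$ such that
$$D(t,\tau)\geq\exp\int_\tau^t\omega\geq c\exp\int_\tau^t\rho\quad\text{for }t\geq\tau.$$
\end{lem}

\begin{proof}
By \eqref{e:MODEL} and \eqref{e:RIC}, every solution $Y\geq0$ of the planar model satisfies
\begin{equation}\label{e:IDENT}
(Y_2-\kappa Y_1)'=-\gamma(Y_2-\kappa Y_1)+(L_2+L_1\kappa)\big(\Gamma(Y_1,Y_2)-\Gamma(Y_1,\kappa Y_1)\big).
\end{equation}
For $Y=W^t$ the triangle inequality gives $\partial_sD(t,s)\leq-\omega(s)D(t,s)$, and the first estimate follows. Next, \eqref{e:RIC} and $\Gamma(0,\kappa)\leq\Gamma(1,\kappa)$ imply $\omega\geq\rho-\Gamma(0,1)\kappa'/\Gamma(1,\kappa)$. The last term has a bounded primitive, because $a\leq\kappa\leq b$.
\end{proof}

\subsection{Necessity of the gap condition.}
In both examples below $X$ is a product of two spaces with the maximum norm, $L=\operatorname{diag}(E_\rho,E_\gamma)$, and $Q(q,p)=(q,0)$.

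\begin{prop}\label{prop:NOG1}
If \textup{(G1)} fails, some problem on $\R^2$ with the given data and continuous $f$ has no invariant manifold.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:RIC}, some $k_s$ blows up. Let $\phi\colon\R\to[0,1]$ be continuous, equal to $0$ on $(-\infty,s-1]$ and to $1$ on $[s,\infty)$. Put
$$f(t,q,p)=\phi(t)\Gamma(q,p)\,(-L_1(t),L_2(t)).$$
An invariant manifold would contain a global solution $(q,p)$ with $q(s-1)=1$ and $|p|\leq C|q|$ on $\R$. This solution never meets the origin, so $q>0$ on $\R$. For $r\leq s-1$ we have $p(r)/q(r)=p(s-1)\exp\int_r^{s-1}(\gamma-\rho)$, which forces $p(s-1)=0$. Since $p'\geq-\gamma p$, we get $p\geq0$ afterwards. Therefore $p/q$ is a nonnegative solution of \eqref{e:RIC} on $[s,\infty)$. It dominates $k_s$, a contradiction.
\end{proof}

\begin{prop}\label{prop:NOG2}
If \textup{(G1)} holds and \textup{(G2)} fails, some problem on $c_0\times c_0$ with the given data and continuous $f$ has no invariant manifold.
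\end{prop}

\begin{proof}
By Lemma~\ref{lem:G2} there are $\tau\in\R$ and $\mu>0$ such that $\mu V^\tau\leq V$ on $(-\infty,\tau]$. Since $k^\tau>\kappa$, the solution $Y=\mu W^\tau$ satisfies $0\leq Y\leq W$ there.

Write $z=(q,p)\in c_0\times c_0$ as a sequence of points $z_n=(q_n,p_n)\in\R^2$, $n\geq0$. With $\eps_n=1/(n+1)$ define
$$h(t,x)=\min\{\Gamma(x),\Gamma(W(t))\},\qquad g_n(t,z)=(1-\eps_n)h(t,z_n)+\eps_nh(t,z_0),$$
and $f_n(t,z)=g_n(t,z)(-L_1(t),L_2(t))$. Then $g_n(t,z)\to0$ as $n\to\infty$, $f$ is continuous, and
$$|g_n(t,z)-g_n(t,\tilde z)|\leq\Gamma(\|q-\tilde q\|_\infty,\|p-\tilde p\|_\infty).$$
Thus \eqref{e:LIP} holds. An invariant manifold would contain a global solution $z$ with $q(\tau)=(U(\tau),0,0,\dots)$ and $\|p\|_\infty\leq C\|q\|_\infty$ on $\R$. We work on $(-\infty,\tau]$, abbreviate $g_n=g_n(\cdot,z(\cdot))$, and let $\calk$ be the operator from the proof of Lemma~\ref{lem:COMP} with $s=-\infty$ and $t=\tau$.

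\emph{Step 1: $0\leq z_n\leq W$ for all $n$.} Since $0\leq g_n\leq\Gamma(W)$, the first components of \eqref{e:BVP} and \eqref{e:BVPY} give $0\leq q_n\leq U$. Hence $|p_n|\leq CV/a$. The inequality $V'/V\geq-\gamma+L_2\Gamma(0,1)$ shows that $E_\gamma(r,s)V(s)\to0$ as $s\to-\infty$. We may therefore let $s\to-\infty$ in \eqref{e:BVP} and \eqref{e:BVPY}, and we obtain
$$z_n=(E_\rho(\cdot,\tau)q_n(\tau),0)+\calk g_n,\qquad W=(E_\rho(\cdot,\tau)U(\tau),0)+\calk\Gamma(W),\qquad Y=\calk\Gamma(Y).$$
The claim follows. In particular, $h(t,z_n(t))=\Gamma(z_n(t))$.

\emph{Step 2: $z_0=W$.} By Step 1, $z_0$ solves \eqref{e:MODEL}, with $q_0>0$ and $p_0\geq0$. Lemma~\ref{lem:RIC} gives $p_0(\tau)\geq\kappa(\tau)q_0(\tau)=V(\tau)$. Together with Step 1 this yields $z_0(\tau)=W(\tau)$, and so $z_0=W$.

\emph{Step 3: $z_n\geq Y$ for $n\geq1$.} Let $\lambda\in[0,1]$ be the least nonnegative number with $Y\leq z_n+\lambda W$ on $(-\infty,\tau]$. Using also $Y\leq W$ and Step 2, we get
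$$\Gamma(Y)\leq(1-\eps_n)\big(\Gamma(z_n)+\lambda\Gamma(W)\big)+\eps_n\Gamma(W)=g_n+(1-\eps_n)\lambda\Gamma(W).$$
Applying $\calk$ gives $Y\leq z_n+(1-\eps_n)\lambda W$. Hence $\lambda=0$.

Consequently $p_n(\tau)\geq Y_2(\tau)=\mu$ for all $n\geq1$, which contradicts $p(\tau)\in c_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:MAIN}]
Lemma~\ref{lem:SLOW} shows that (a) implies (b), and (b) contains (c). Propositions~\ref{prop:NOG1} and~\ref{prop:NOG2} show that (c) implies (a).

The bound in (I) has already been obtained. By Lemma~\ref{lem:CONE}, all global solutions in an invariant manifold with this bound are slow. Such a manifold is thus contained in \eqref{e:M}, and equal to it because both are graphs over $N(t)$. Now (II) is \eqref{e:SLOW}.

Lemma~\ref{lem:DIST} with $Y=W^t$, evaluated at time $t$, is \eqref{e:ATTR}. The rest of (III) follows from Lemma~\ref{lem:OMEGA}, since $\dist(z(t),\calm(t))\leq\chi(t)$ and $\chi(\tau)\leq M(1+b)\|z(\tau)\|$.

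For (IV), let $\lambda=\chi(\tau)/(\hat V(\tau)-\kappa(\tau)\hat U(\tau))$. Lemma~\ref{lem:DIST} gives $[z-\tilde z_t]\leq\lambda\hat W$ on $[\tau,t]$ for every $t>\tau$. For $t'>t$ it follows that $|Q(t)(\tilde z_t(t)-\tilde z_{t'}(t))|_{N(t)}\leq\lambda\hat U(t)$. By (II),
$$[\tilde z_t-\tilde z_{t'}]\leq\lambda\frac{\hat U(t)}{U(t)}\,W\quad\text{on }(-\infty,t].$$
So $\tilde z_t$ converges locally uniformly, as $t\to\infty$, to a slow solution $\tilde z$ with the required bound.

In the planar model the nonnegative multiples of $W$ are slow, so $\Sigma(t,\eta)=\kappa(t)\eta$ for $\eta\geq0$. The pair $W,0$ gives equality in (I) and (II), the solution $z=W^t$ in \eqref{e:ATTR}, and the solution $z=\hat W$, for which $\tilde z=0$, in (IV).
\end{proof}

\section{Explicit forms of the gap condition}\label{sec:4}

\subsection{Constant data.}\label{sub:CONST}
Let the data be constant, and put
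$$\delta=\gamma-\rho,\qquad\Phi(k)=L_1\Gamma(1,k)+L_2\Gamma(1/k,1),\qquad\delta_*=\min_{k>0}\Phi(k).$$
Then $F(k)=k(\Phi(k)-\delta)$. Under the substitution $k=\frac{L_2}{L_1}\frac{\sigma-\rho}{\gamma-\sigma}$, the left-hand side of \eqref{e:OLD} becomes $\Phi(k)/\delta$. Thus \eqref{e:OLD} means that $\delta>\delta_*$.

The function $F$ is convex on $[0,\infty)$, because a product of nonnegative non-decreasing convex functions is convex. It cannot vanish on an interval, for there $\Gamma(1,k)=\delta k/(L_2+L_1k)$ would be strictly concave. So $F$ has two zeros $\kappa_-<\kappa_+$ if $\delta>\delta_*$, one zero $\kappa_-=\kappa_+=:\kappa_*$ if $\delta=\delta_*$, and none otherwise. Set
$$\sigma_\pm=\rho+L_1\Gamma(1,\kappa_\pm)=\gamma-L_2\Gamma(1/\kappa_\pm,1).$$
Since $\kappa_\pm=\frac{L_2}{L_1}\frac{\sigma_\pm-\rho}{\gamma-\sigma_\pm}$, we have $\sigma_-<\sigma_+$ when $\delta>\delta_*$.

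\begin{thm}\label{thm:CONST}
Constant data satisfy the exact gap condition if and only if either $\delta>\delta_*$, or $\delta=\delta_*$ and
\begin{equation}\label{e:OSGOOD}
\int_{\kappa_*}^{\kappa_*+1}\frac{k-\kappa_*}{\Phi(k)-\delta_*}\,dk=\infty.
\end{equation}
In both cases $W(t)=e^{-\sigma_-t}(1,\kappa_-)$, $D(t,\tau)$ depends only on $t-\tau$, and
\begin{equation}\label{e:RATE}
\lim_{t-\tau\to\infty}\frac{\log D(t,\tau)}{t-\tau}=\sigma_+.
\end{equation}
In particular, the manifold is inertial if $\sigma_+>0$. If $\delta>\delta_*$, then $D(t,\tau)\geq(1-\kappa_-/\kappa_+)e^{\sigma_+(t-\tau)}$, and \textup{(IV)} applies with $\hat W(t)=e^{-\sigma_+t}(1,\kappa_+)$.
\end{thm}

\begin{proof}
If $F$ has no zero, then $F\geq c(1+k^2)$ for some $c>0$ and (G1) fails. Otherwise $k_s(t)$ increases to $\kappa_-$, so $\kappa\equiv\kappa_-$. As $s$ decreases from $t$ to $-\infty$, the slope $k^t(s)$ decreases from $+\infty$ to $\kappa_+$. If $\kappa_-<\kappa_+$, the integral in Lemma~\ref{lem:G2} diverges. If $\kappa_-=\kappa_+$, the substitution $k=k^t(s)$ turns it into $\int_{\kappa_*}^{k^t(t-1)}(k-\kappa_*)F(k)^{-1}dk$, which diverges exactly when \eqref{e:OSGOOD} holds.

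Next, for $s<t$,
\begin{equation}\label{e:DV}
D(t,s)=V^t(s)\Big(1-\frac{\kappa_-}{k^t(s)}\Big),\qquad\partial_s\log V^t(s)=-\gamma+L_2\Gamma\big(1/k^t(s),1\big).
\end{equation}
The last expression is at most $-\sigma_+$ and tends to $-\sigma_+$ as $s\to-\infty$. This settles the case $\delta>\delta_*$. If $\delta=\delta_*$, then $\partial_s\log(k^t-\kappa_*)=F(k^t)/(k^t-\kappa_*)$ tends to the right derivative of $F$ at $\kappa_*$. This derivative is zero by \eqref{e:OSGOOD}, and \eqref{e:RATE} follows again.
\end{proof}

\begin{cor}\label{cor:P}
Let the data be constant and let $\Gamma$ be the $p$-norm. For $1\leq p<\infty$, every problem has an invariant manifold if and only if
$$\gamma-\rho\geq\Big(L_1^{\frac p{p+1}}+L_2^{\frac p{p+1}}\Big)^{\frac{p+1}p}.$$
In the case of equality, the optimal factor $1/D(t,\tau)$ in \eqref{e:ATTR} lies between two positive multiples of
$$(1+t-\tau)^{\frac{p-1}{p+1}}\,e^{-\sigma_+(t-\tau)}.$$
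For $p=\infty$, every problem has an invariant manifold if and only if $\gamma-\rho>L_1+L_2$.
\end{cor}

\begin{proof}
For $p=\infty$ we have $\kappa_*=1$, $\delta_*=L_1+L_2$ and $\Phi(k)-\delta_*=L_1(k-1)$ for $k\geq1$. So \eqref{e:OSGOOD} fails.

For $p<\infty$ let $\varphi(k)=(1+k^p)^{1/p}$. Then $\Phi'(k)=(L_1k^{p-1}-L_2k^{-2})\varphi(k)^{1-p}$, so $\kappa_*^{p+1}=L_2/L_1$. This gives the stated value of $\delta_*$, and Proposition~\ref{prop:SMOOTH} gives the criterion.

Let $\delta=\delta_*$, $m=L_1\varphi'(\kappa_*)$ and $x(s)=k^t(s)-\kappa_*$. From $\varphi''/\varphi'=(p-1)/(k(1+k^p))$ we find $F''(\kappa_*)=(p+1)m$. Using also $\Phi'(\kappa_*)=0$ and \eqref{e:DV}, we get
$$x'=\tfrac{p+1}2mx^2+O(x^3),\qquad(\log V^t)'=-\sigma_+-mx+O(x^2).$$
Hence $x(s)$ is comparable with $1/(t-s)$ for $s\leq t-1$. The logarithmic derivative of $e^{\sigma_+(s-t)}V^t(s)x(s)^{2/(p+1)}$ is $O(x^2)$, and so it is integrable on $(-\infty,t-1]$. By \eqref{e:DV}, $D(t,s)$ is comparable there with $e^{\sigma_+(t-s)}(t-s)^{2/(p+1)-1}$.
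\end{proof}

\begin{rem}
Under \eqref{e:OLD}, the constant $\kappa_\Sigma$ of \cite{CKO} is $\kappa_-$, so by (I) the two manifolds coincide. Since $F(\kappa_-)=0$, the exponent in Lemma~\ref{lem:OMEGA} equals \eqref{e:OLDOMEGA}. Thus \eqref{e:ATTR} contains the attraction estimate of \cite{CKO}. Moreover, \eqref{e:IDENT} with $Y=\hat W$ gives
$$\sigma_+-\omega=(L_2+L_1\kappa_-)\Big(\Gamma(0,1)-\frac{\Gamma(1,\kappa_+)-\Gamma(1,\kappa_-)}{\kappa_+-\kappa_-}\Big).$$
This is zero for the $1$-norm and positive for all $p$-norms with $1<p\leq\infty$. For example, take the maximum norm, $\rho=-\gamma$ and $L_1=L_2<\gamma$. Then $\sigma_+=\gamma-L_2$ is always positive, while $\omega>0$ only for $L_2<2\gamma/3$.
\end{rem}

\begin{rem}
For the maximum norm and $\gamma-\rho=L_1+L_2$ there is even a linear autonomous counterexample. On $\R\times c_0$ consider
$$q'=-\rho q-L_1q,\qquad p'=-\gamma p+L_2\,(q,p_0,p_1,\dots).$$
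An invariant manifold would contain a global solution with $q=e^{-\sigma t}$, where $\sigma=\rho+L_1$, and with $P=e^{\sigma t}p$ bounded on $\R$. But $P_0'=L_2(1-P_0)$ and $P_{n+1}'=L_2(P_n-P_{n+1})$. So $P_n\equiv1$ for all $n$, and $P\notin c_0$.
\end{rem}

\subsection{Time dependent Lipschitz bound in the original norm.}

\begin{thm}\label{thm:HARDY}
Fix constants $M\geq1$ and $\gamma>\rho$, put $\delta=\gamma-\rho$, and let $\ell$ be a bounded continuous function with $\inf\ell>0$. Consider all equations \eqref{e:EQ}, in all Banach spaces, which have a splitting with the constants $M,\gamma,\rho$ and satisfy $f(t,0)=0$ and $\|f(t,x)-f(t,y)\|\leq\ell(t)\|x-y\|$. All of them have an invariant manifold if and only if \eqref{e:HARDY} holds. For constant $\ell$ this means $\gamma-\rho\geq4M\ell$.
\end{thm}

\begin{proof}
These equations satisfy \eqref{e:LIP} with the $1$-norm and $L_1=L_2=M\ell$. By Proposition~\ref{prop:SMOOTH} and Theorem~\ref{thm:MAIN}, condition (G1) for these data is sufficient.

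To see that it is necessary, equip $\R^2$ with the norm
$$\|(q,p)\|=\max\{|q|/M,\ |p|/M,\ |q+p|\}.$$
The process $\operatorname{diag}(E_\rho,E_\gamma)$ has a splitting with bound $M$, and $\|(-1,1)\|=1/M$. With $\phi$ as in Proposition~\ref{prop:NOG1}, the map $f(t,q,p)=M\ell(t)\phi(t)(q+p)(-1,1)$ is therefore $\ell(t)$-Lipschitz. It agrees on $[0,\infty)^2$ with the nonlinearity used there. The same proof applies, with $p\geq0$ now following from $p'\geq(M\ell\phi-\gamma)p$, which holds because $q>0$.

It remains to identify (G1). The substitution $y=\frac{k-1}{2(k+1)}$ maps $(0,\infty)$ onto $(-\frac12,\frac12)$ and turns \eqref{e:RIC} into
$$y'=M\ell+\delta\big(y^2-\tfrac14\big).$$
For $|y|\geq\frac12$ the right-hand side is at least $cy^2$ with $c>0$, so any solution on $\R$ stays in $(-\frac12,\frac12)$. Writing $y=-w'/(\delta w)$, we see that (G1) holds if and only if $-w''+Pw=0$, with $P=\delta^2/4-\delta M\ell$, has a positive solution on $\R$. By the classical disconjugacy criterion \cite[Chapter XI, Section 6]{Ha}, for continuous $P$ this is equivalent to $\int_\R((\psi')^2+P\psi^2)\geq0$ for all $\psi\in C^1_c(\R)$, which is \eqref{e:HARDY}. For constant $P$ it means $P\geq0$.
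\end{proof}

\begin{rem}
Suppose that $M|\int_s^t(\ell-\ell_0)|\leq\beta$ for all $s,t$, with constants $\ell_0,\beta$. Then $M(\ell-\ell_0)$ has a primitive $H$ with $|H|\leq\beta/2$, and
$$\delta M\int_\R(\ell-\ell_0)\psi^2=-2\delta\int_\R H\psi\psi'\leq\int_\R\Big((\psi')^2+\frac{\delta^2\beta^2}4\psi^2\Big).$$
Thus \eqref{e:HARDY} follows from the averaged gap condition
$$\frac{4M\ell_0}{\gamma-\rho}+\beta^2\leq1,$$
which places no restriction on $\sup\ell$. If $\ell$ has period $t_0$ and mean value $\ell_0$, one can take $\beta=M\ell_0t_0$.
\end{rem}

\section{Differentiability and \texorpdfstring{$C^1$}{C1} regularity of the manifold}\label{sec:5}

The proof of $C^1$ regularity in \cite{CKO} uses two different exponents satisfying \eqref{e:OLD}. These are not available when $\delta=\delta_*$, and we use (G2) instead.

\begin{thm}
Assume the exact gap condition, and let $\Sigma$ define the manifold \eqref{e:M}. If $f(t,\cdot)$ is Fr\'echet differentiable for every $t$, then so is $\Sigma(\tau,\cdot)$ for every $\tau$. If $f(t,\cdot)$ is $C^1$ for every $t$, then so is $\Sigma(\tau,\cdot)$.
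\end{thm}

\begin{proof}
Fix $\tau$ and write $z_\eta=z_{\tau,\eta}$, $|h|=|h|_{N(\tau)}$ and $B_\eta(t)=\partial_uf(t,z_\eta(t))$. The map $(t,x)\mapsto B_\eta(t)x$ is a pointwise limit of difference quotients of $f$. Hence it is strongly measurable in $t$ and satisfies \eqref{e:LIP}. In particular, $\|B_\eta(t)\|$ is bounded uniformly in $\eta$ and $t$.

Apply Lemma~\ref{lem:SLOW} to this linearized problem. For $h\in N(\tau)$ it has a unique slow solution $y_{\eta,h}$ with $Q(\tau)y_{\eta,h}(\tau)=h$, and $[y_{\eta,h}]\leq|h|W/U(\tau)$ on $(-\infty,\tau]$. By uniqueness, $\Lambda_\eta h=(I-Q(\tau))y_{\eta,h}(\tau)$ defines a bounded linear operator.

Suppose that $y$ solves the same linearized problem on $(-\infty,\tau]$ with an additional locally integrable forcing term $g$, and that $Q(\tau)y(\tau)=h$ and $[y]\leq|h|W/U(\tau)$. For $s<\tau$, compare $y$ with $y_{\eta,h}$ on $[s,\tau]$ by Lemma~\ref{lem:COMP}(ii), with $Y$ a multiple of $W^\tau$. This gives
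\begin{equation}\label{e:KEY}
|(I-Q(\tau))y(\tau)-\Lambda_\eta h|_{S(\tau)}\leq\frac{2|h|}{U(\tau)}\,\frac{V(s)}{V^\tau(s)}+C_{s,\tau}V(\tau)\int_s^\tau\|g(t)\|\,dt.
\end{equation}

First let $h_n\to0$, $h_n\neq0$. By \eqref{e:SLOW} we may take $y=z_{\eta+h_n}-z_\eta$, with the forcing term
$$g_n=f(\cdot,z_{\eta+h_n})-f(\cdot,z_\eta)-B_\eta(z_{\eta+h_n}-z_\eta).$$
By \eqref{e:SLOW} and the differentiability of $f$, the functions $\|g_n\|/|h_n|$ are uniformly bounded on $[s,\tau]$ and tend to zero pointwise. Dominated convergence in \eqref{e:KEY} yields
$$\limsup_{n\to\infty}\frac{|\Sigma(\tau,\eta+h_n)-\Sigma(\tau,\eta)-\Lambda_\eta h_n|_{S(\tau)}}{|h_n|}\leq\frac{2}{U(\tau)}\,\frac{V(s)}{V^\tau(s)}.$$
Letting $s\to-\infty$ and using (G2), we conclude that $\Lambda_\eta$ is the Fr\'echet derivative of $\Sigma(\tau,\cdot)$ at $\eta$.

Now let $f(t,\cdot)$ be $C^1$, let $\eta_n\to\eta$, and let $|h_n|=1$. Take $y=y_{\eta_n,h_n}$, with the forcing term $g_n=(B_{\eta_n}-B_\eta)y_{\eta_n,h_n}$. By \eqref{e:SLOW}, $B_{\eta_n}(t)\to B_\eta(t)$ in $\mathcal L(X)$ for each $t\leq\tau$. So the functions $\|g_n\|$ are again uniformly bounded on $[s,\tau]$ and tend to zero pointwise. As before, \eqref{e:KEY} and (G2) give $(\Lambda_{\eta_n}-\Lambda_\eta)h_n\to0$. Since the unit vectors $h_n$ were arbitrary, $\Lambda_{\eta_n}\to\Lambda_\eta$ in the operator norm.
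\end{proof}

\end{document}
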